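\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\def\I{\mathrm{i}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Ob{\overline{\Omega}}
\def\va{\mathbf{a}}
\def\vb{\mathbf{b}}

\begin{document}

\title[Rational approximation of the exponential transform]
{On the rational approximation of the exponential transform
of semi-algebraic domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If a planar domain is not a quadrature domain, its exponential
transform has a canonical sequence of rational approximants, with the
exponential orthogonal polynomials as denominators. We determine the
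$n$-th root asymptotics of these polynomials for every bounded open
set with piecewise algebraic boundary. They are governed by the Green
function of a domain with at most two sheets over the Riemann sphere.
This gives the exact decay rate of the norms and, whenever the
exterior is connected, the limit distribution of the zeros and
geometric convergence of the approximants across the boundary. The
examples are the ellipse, level curves of the Neumann oval, and
regular polygons.
\end{abstract}

\maketitle

\section{Introduction}

The exponential transform of a bounded open set $\Omega\subset\C$,
$$
E(z,w)=\exp\Big[\frac{1}{2\pi\I}\int_\Omega
\frac{d\zeta}{\zeta-z}\wedge\frac{d\bar\zeta}{\bar\zeta-\bar w}\Big],
$$
has the rational form $Q(z,\bar w)/P(z)\overline{P(w)}$ near infinity
exactly when $\Omega$ is a quadrature domain \cite{Putinar96}.
Gustafsson and Tkachev \cite{GT} showed that a rational function
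remains at the core of the transform for quadrature domains with
several sheets. Rationality is what allows a domain to be recovered
from finitely many moments. However, a polygon is not a quadrature
domain, nor is the interior of a typical algebraic oval.

For such sets there is an approximation scheme \cite{GHMP},
\cite{Putinar02}. The expansion at infinity
\begin{equation}\label{gram}
1-E(z,w)=\sum_{j,k\geq0}
\frac{\langle\zeta^j,\zeta^k\rangle}{z^{j+1}\bar w^{k+1}}
\end{equation}
defines an inner product on polynomials. The monic orthogonal
polynomials $P_n$ are the \emph{exponential polynomials} of $\Omega$.
We write $p_n=P_n/\|P_n\|$. The transform is approximated by
\begin{equation}\label{En}
E_n(z,w)=\frac{Q_n(z,\bar w)}{p_n(z)\overline{p_n(w)}},
\end{equation}
where $Q_n$ is the polynomial part at infinity of
$p_n(z)\overline{p_n(w)}E(z,w)$, and $\partial\Omega$ is approximated
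by the curve $Q_n(z,\bar z)=0$.

Three questions arise. How fast does $\|P_n\|$, which for a quadrature
domain is eventually zero, decay? Where do the zeros of $P_n$ go? Does
$E_n$ converge near $\partial\Omega$? The second question is a main
theme of the monograph of Gustafsson and Putinar \cite{GP17}, where
the zeros are compared with mother bodies. It is known that $E_n$
converges outside the convex hull of $\Ob$, and the ellipse has been
worked out explicitly \cite{Putinar02}, \cite{GP17}, \cite{GP20}. As
far as we know, no limit law has been available beyond such explicit
cases.

The ellipse with semiaxes $a>b$ already shows what to expect. There
the $P_n$ are Chebyshev polynomials of the focal segment, and
$$
\|P_n\|=\sqrt{ab}\,\Big(\frac{a-b}{2}\Big)^n .
$$
The number $(a-b)/2$ is the capacity neither of the ellipse nor of the
focal segment. It is the capacity, seen from infinity, of the
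two-sheeted algebraic domain in \cite[Section~7.1]{GT}, which covers
the interior of the ellipse twice and the exterior once.

We shall prove that every semi-algebraic $\Omega$ which is not a
quadrature domain has such a companion, and that it answers the three
questions. For a Jordan domain it looks as follows. There is a system
$\Lambda$ of cuts in $\Omega$ which makes the Schwarz function
single-valued and has the following property. If $\P\setminus\Lambda$
and $\Omega\setminus\Lambda$ are glued crosswise, then the Green
function of the resulting surface, with pole at infinity, takes equal
values on the two sheets precisely over $\Lambda$. With $h$ denoting
this Green function on the first sheet, we show that
$$
\frac1n\log|p_n|\to h .
$$
The zeros therefore have the limit distribution
$\frac1{2\pi}\Delta h$, carried by $\Lambda$. In general this measure
has the exterior potential neither of $\Omega$ nor of its equilibrium
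measure. Corners, cusps, holes and several components are all allowed
in the main result.

The result is a counterpart, for a Hermitian approximation problem in
two variables, of the theorems of Stahl \cite{Stahl} and Gonchar and
Rakhmanov \cite{GR} on Pad\'e approximants. The idea of symmetric cuts
is theirs, and the ordering of sheets by a Green function is Nuttall's
\cite{Nuttall}. Our cuts solve a mixed Green--logarithmic equilibrium
problem of the kind studied in \cite{GRS}. We do not use these
theorems, which are not designed for cuts that reach the boundary or
disconnect the plane. We obtain the cuts from a segregation problem,
as in \cite{CTV}, and analyse them by the Hopf differential, as in
\cite{Wolf}. The asymptotics come from a maximum principle for limits
of subharmonic functions, in the spirit of \cite{ES}.

Sections~\ref{sec:polynomials} and \ref{sec:schwarz} relate the norm
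defined by (\ref{gram}) to the Schwarz function. The two-sheeted
domain is constructed in Section~\ref{sec:green}.
Section~\ref{sec:main} contains the main result,
Section~\ref{sec:proof} its proof, and Section~\ref{sec:examples} the
examples.

\section{The Cauchy transform and the exponential polynomials}
\label{sec:polynomials}

Throughout, $\Omega$ is a nonempty bounded semi-algebraic open set
which is the interior of its closure. It need not be connected. For a
polynomial $f$ we set
$$
C_f(z)=\frac1\pi\int_\Omega\frac{f(\zeta)\,dA(\zeta)}{z-\zeta}.
$$
This function is continuous in $\C$, satisfies
$\bar\partial C_f=f\chi_\Omega$, and differs from $fC_1$ by a
polynomial. The set $\Omega$ is a quadrature domain if and only if
$C_1$ agrees outside $\Ob$ with a rational function \cite{AS}.
\emph{We assume that this is not the case.} Then $C_f$ cannot vanish
identically outside $\Ob$ unless $f=0$.

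We need one result from the theory of hyponormal operators
\cite{CP}, \cite{Clancey}; see also \cite{MP}, \cite{GP17}. There are
a Hilbert space, a bounded operator $Z$ on it with spectrum $\Ob$, and
vectors $\xi$ and $r_z$ $(z\in\C)$ such that
\begin{equation}\label{model}
(z-Z)r_z=\xi,\qquad \|r_z\|\leq1,\qquad
\langle r_z,r_w\rangle=1-E(z,w).
\end{equation}
Comparison with (\ref{gram}) shows that $\|f\|=\|f(Z)\xi\|$.

Letting $w\to\infty$ in (\ref{model}) gives
$\langle r_z,\xi\rangle=C_1(z)$, and expansion at infinity then gives
$\langle f(Z)\xi,\xi\rangle=\frac1\pi\int_\Omega f\,dA$. Since
$(f(\zeta)-f(z))/(z-\zeta)$ is a polynomial in $\zeta$, it follows
that $C_f(z)=\langle(z-Z)^{-1}f(Z)\xi,\xi\rangle$ outside $\Ob$. Hence
\begin{equation}\label{lower}
|C_f(z)|\leq c(z)\,\|f\|\qquad(z\notin\Ob),
\end{equation}
with $c(z)$ locally bounded. In particular the inner product is
positive definite, so all $P_n$ exist. With $\kappa=\|Z\|$ we have
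\begin{equation}\label{zeros}
\|P_{n+1}\|\leq\kappa\|P_n\|,\qquad
P_n(z)\neq0\quad\text{for }|z|>\kappa .
\end{equation}
The first statement holds because $P_{n+1}$ has the least norm among
monic polynomials of its degree. For the second, write
$P_n=(\zeta-z)f$ and use $P_n\perp f$.

For $z\in\Ob$ we now replace $r_z$ by its projection onto the closed
span of the vectors $r_w$, $w\notin\Ob$. The last identity in
(\ref{model}) persists for such $w$. For them $E(z,w)$ is continuous
in $z\in\C$, and $E(z,w)/(\bar z-\bar w)$ is holomorphic in
$z\in\Omega$. Therefore $r_z$ is weakly continuous in $\C$, and
\begin{equation}\label{bianalytic}
r_z=\bar z\,\va(z)+\vb(z)\qquad(z\in\Omega)
\end{equation}
with holomorphic vector functions $\va$ and $\vb$. From the formula
$$
\va(z)=\frac1{2\pi\I s^2}\oint_{|\zeta-z|=s}(r_\zeta-r_z)\,d\zeta,
\qquad s<\dist(z,\partial\Omega),
$$
we see that $\dist(z,\partial\Omega)\,\va(z)\to0$ weakly as
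$z\to\partial\Omega$.

\section{The Schwarz function and the remainders}\label{sec:schwarz}

Let $Q(z,w)$ be a square-free polynomial, of degree $d$ in $w$, with
$Q(z,\bar z)=0$ on $\partial\Omega$. Fix a finite set $X\subset\C$
with two properties. Near each point outside $X$, the equation
$Q(z,w)=0$ has $d$ distinct holomorphic solutions
$w=S_0(z),\dots,S_{d-1}(z)$. Near each point of
$\partial\Omega\setminus X$, the boundary is an analytic arc with
$\Omega$ on one side. Near such a boundary point we reserve the index
$0$ for the Schwarz function of the arc, so that $S_0(z)=\bar z$ on
$\partial\Omega$. Inside $\Omega$ the numbering is local and
arbitrary.

For a polynomial $f$ we have $C_f=\bar zf-A$ in $\Omega$, with $A$
holomorphic. The \emph{remainders} of $f$ are the locally defined
functions
$$
R_i=S_if-A\quad(0\leq i<d),\qquad R_\infty=f .
$$
On $\partial\Omega\setminus X$ we have $R_0=C_f$. By Morera's theorem
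$R_0$ continues analytically across the boundary as $C_f$, and so
every $R_i=R_0+(S_i-S_0)f$ continues a little way. In the rest of
$\C\setminus\Ob$ we use only $R_0=C_f$ and $R_\infty=f$. The following
property is basic for us:
\begin{equation}\label{two}
\parbox{0.8\textwidth}{locally outside $X$, each remainder is a linear
combination of any two others, with holomorphic coefficients which do
not depend on $f$.}
\end{equation}

The vector $r_z$ also continues analytically from the outside across
$\partial\Omega\setminus X$ (compare \cite{GP98}). Its continuation is
$S_0\va+\vb=r_z+(S_0-\bar z)\va$, since the last term tends weakly to
zero at the boundary. This leads to a converse of (\ref{lower}).

Let $B$ be the union of small closed disks centered at the points of
$X\cap\partial\Omega$. For small $\delta>0$ the boundary of
$\{z\in\Omega\setminus B:\dist(z,\partial\Omega)>\delta\}$ consists of
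a part $\Gamma_1$ parallel to $\partial\Omega$ and a part
$\Gamma_2\subset\partial B$.

\begin{lemma}\label{lem:norm}
There is a constant $c=c(B,\delta)$ such that for all polynomials $f$
$$
\|f\|\leq c\,\big(\max_{\Gamma_1}|R_0|+\max_{\Gamma_2}|A|
+\max_B|f|\big).
$$
\end{lemma}

\begin{proof}
We have $2\pi\I f(Z)\xi=\oint f(z)r_z\,dz$ over a large circle, and
hence also, as a weak integral, over $\partial\Omega$. The part in $B$
is $O(\max_B|f|)$. In the remaining part we replace $r_z$ by
$S_0\va+\vb$ and move the path to $\Gamma_1$. The short connecting
arcs lie on $\partial B$ and again contribute $O(\max_B|f|)$. Finally,
$$
f\,(S_0\va+\vb)=R_0\va+(A\va+f\vb).
$$
The last term is holomorphic in $\Omega$, so its integral over
$\Gamma_1$ is minus its integral over $\Gamma_2$.
\end{proof}

\section{The two-sheeted domain}\label{sec:green}

It is convenient to define the two-sheeted domain through its Green
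function.

\begin{definition}\label{def:green}
A \emph{Green system} for $\Omega$ consists of a subharmonic function
$h$ in $\C$ with
$$
h(z)=\log|z|+\gamma+o(1)\qquad(z\to\infty),
$$
and a function on the surface $\{Q(z,w)=0,\ z\in\Omega\setminus X\}$,
whose value at $(z,S_i(z))$ we denote by $h_i(z)$. We put
$h_\infty=h$. Outside $\Omega$ we put $h_0=0$, and $h_i=h$ for
$i\neq0$. There are two requirements.
\begin{itemize}
\item[(G1)] Outside $X$ the $h_i$ are continuous, $0\leq h_i\leq h$,
and at each point $h_i<h$ for at most one index, which is then called
\emph{active}. The function $g=\min_ih_i$ has finite Dirichlet
integral.
\item[(G2)] Every point outside a closed countable set $X'\supset X$
is the center of a disk in which there is a \emph{pair} of indices
$i\neq j$ such that $h_i$ and $h_j$ are harmonic and $h_l=h$ for all
other $l$. For a point of $\partial\Omega$ this is modified: one of
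the two indices must be $0$, and $h_0$ need only be harmonic on the
side of $\Omega$.
\end{itemize}
\end{definition}

In a disk as in (G2) we have $\{h_i,h_j\}=\{g,h\}$ pointwise. So $g$
and $h$ are the two branches of a two-valued harmonic function. Its
positive germs form a Riemann surface $M$ with at most two sheets over
$\P$, on which it is the Green function with pole at infinity. The
number $e^{-\gamma}$ is the capacity of $M$.

We record some consequences of the definition. Closed countable sets
are removable for subharmonic functions which are bounded above.
Therefore $h$ is harmonic outside $\Ob$ and $g$ is superharmonic in
$\Omega$. Moreover $h+g$ is subharmonic in $\C$ and harmonic off
$\partial\Omega$. Hence
\begin{equation}\label{measures}
\lambda=\frac1{2\pi}\Delta h,\qquad\sigma=\frac1{2\pi}\Delta(h+g)
\end{equation}
are probability measures without atoms, on $\Ob$ and $\partial\Omega$
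respectively. Near $\partial\Omega\setminus X'$ we have
$2\pi\sigma=\Delta h_0$. Also,
\begin{equation}\label{null}
\text{the set }\{h=g>0\}\text{ has area zero.}
\end{equation}
Indeed, $(\partial(h-g))^2=(\partial(h_i-h_j))^2$ is holomorphic in
$\Omega\setminus X'$. If $h=g$ on a set of positive area in a
component of $\Omega$, then $h=g$ in the whole component. There $g$ is
a bounded harmonic function with boundary values zero off $X$, so it
vanishes.

Note finally that $g$ is the potential of $\lambda$ with respect to
the Green function $G_\Omega$ of $\Omega$. The equation $h=g$ thus
reads
$$
\int\Big(\log\frac1{|z-\zeta|}+G_\Omega(z,\zeta)\Big)d\lambda(\zeta)
=\gamma ,
$$
which is the equilibrium problem mentioned in the introduction.

\begin{proposition}\label{prop:exist}
A Green system exists. Away from the finite set $X\cap\partial\Omega$,
the set $\Lambda=\supp\lambda$ is a locally finite union of analytic
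arcs.
\end{proposition}

\begin{proof}
We look for $h$ and $\psi_i=h-h_i$ $(0\leq i<d)$. Fix a smooth
function $\ell\geq0$ which vanishes near $\Ob$ and equals $\log|z|$
near infinity. Let $h\in H^1_{\rm loc}(\C)$, with $h\geq0$ outside
$\Omega$ and $\nabla(h-\ell)\in L^2(\C)$. Let $\psi=(\psi_i)$ be a
function on the surface in Definition~\ref{def:green}, extended
outside $\Omega$ by $\psi_0=h$ and $\psi_i=0$ for $i\neq0$. We call
$(h,\psi)$ admissible if the $\psi_i$ are locally in $H^1$ outside $X$
and
$$
\psi_i\geq0,\qquad\psi_i\psi_j=0\quad(i\neq j),\qquad
\Psi:=\sum_i\psi_i\in H^1_{\rm loc}(\C).
$$
Then $|\nabla\Psi|^2=\sum|\nabla\psi_i|^2$, and $g=h-\Psi$ vanishes
outside $\Omega$. One admissible choice is $h=\ell$ with $\psi=0$ over
$\Omega$. We minimize
$$
J=\int\big(|\nabla(h-\ell)|^2-2h\Delta\ell+|\nabla g|^2\big)\,dA .
$$
Under changes in a bounded set, $J$ varies in the same way as
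$\int(|\nabla h|^2+|\nabla g|^2)\,dA$.

\emph{Existence of a minimizer.} On a large disk, all admissible pairs
satisfy
\begin{equation}\label{poincare}
\|h\|_{L^2}\leq c\,(\|\nabla h\|_{L^2}+\|\nabla g\|_{L^2}).
\end{equation}
Otherwise we find, after scaling, a sequence with $\|h\|_{L^2}=1$ and
gradients tending to zero. Along a subsequence, $g\to0$, the functions
$h$ and $\Psi$ tend to a positive constant, and $\psi$ tends to a
locally constant function. That function is positive on exactly one
sheet, which near $\partial\Omega$ is the sheet $0$. So $S_0$
continues to a single-valued function $S$ in $\Omega\setminus X$. If
$f$ vanishes to high order on $X$, then $Sf$ is holomorphic in
$\Omega$ with continuous boundary values $\bar zf$. By Stokes' theorem
$C_f=0$ outside $\Ob$, which we have excluded.

By (\ref{poincare}), $J$ is bounded below and minimizing sequences are
locally bounded in $H^1$. Admissibility is preserved under weak
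limits, so a minimizer exists. We may take $g\geq0$, because replacing
$h$, $g$, $\psi_i$ by $h^+$, $g^+$, $(\psi_i-g^-)^+$ does not increase
$J$. Outside $\Ob$ the function $h$ is harmonic, and $h-\ell$ has a
limit $\gamma$ at infinity. There (G2) holds with the pair
$(0,\infty)$.

\emph{Points of $\Omega$.} Adding the same test function to $h$ and
$g$ shows that $k=h+g$ is harmonic in $\Omega$. Since
$$
2(|\nabla h|^2+|\nabla g|^2)=|\nabla k|^2+|\nabla\Psi|^2,
$$
the function $\psi$ locally minimizes $\int|\nabla\Psi|^2dA$. The
competitors $(\psi_i-\varepsilon\varphi)^+$, with $\varphi\geq0$, show
that $\Psi$ is subharmonic. Composing $\psi$ with diffeomorphisms
supported in a small disk shows, by Weyl's lemma, that
$q=4(\partial\Psi)^2$ is holomorphic in $\Omega\setminus X$. Hence the
$\psi_i$ are locally Lipschitz there. Near a point where $\Psi>0$, a
single $\psi_i$ is positive, and it is harmonic. Then (G2) holds with
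the pair $(i,\infty)$. It also holds in a component of $\Omega$ in
which $\Psi\equiv0$.

In any other component in which $\Psi$ has a zero, the zeros of $q$
are isolated. Consider a point where $\Psi=0$ and $q\neq0$, and take a
conformal coordinate $x+\I y$ centered there in which $q=1$. Then
$\nabla\Psi=\pm(1,0)$ almost everywhere. So $\Psi$ is a nonnegative
convex function of $x$ with slopes $\pm1$, that is, $\Psi=|x|$. Let
$\psi_i$ be positive for $x>0$ and $\psi_j$ for $x<0$. If $i=j$,
harmonic replacement of $\psi_i$ would lower $J$. Hence $i\neq j$, and
(G2) holds with $h_i=(k-x)/2$ and $h_j=(k+x)/2$.

Being integrable, $q$ has at most simple poles in $X\cap\Omega$, so
$\Psi$ is continuous in $\Omega$. Suppose that $\Psi$ vanishes at a
zero or pole of $q$. Then it vanishes on the finitely many
trajectories $q\,dz^2<0$ issuing from that point, and in each sector
between them $\Psi=|x|$ as before. This gives the statement about
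$\Lambda$ in $\Omega$.

\emph{Points of $\partial\Omega\setminus X$.} In a small disk $U$
around such a point $z_0$, put $h_*=g+\psi_0$. Then
$\{h_0,h_*\}=\{g,h\}$ pointwise. Let $h_*'\geq h_*$ and
$0\leq h_0'\leq h_0$ be $H^1$ functions which agree with $h_*$ and
$h_0$ near $\partial U$. With $\theta=(h_*'-h_0')-(h_*-h_0)\geq0$, the
functions
$$
h'=\max(h_*',h_0'),\qquad\psi_0'=(h_*'-h_0')^+,\qquad
\psi_i'=(\psi_i-\theta)^+\quad(i\neq0)
$$
are admissible, and $g'=\min(h_*',h_0')$. Their energy in $U$ is the
sum of the Dirichlet integrals of $h_*'$ and $h_0'$. The choices
$h_*'=h_*+\varepsilon\varphi$ and $h_0'=(h_0-\varepsilon\varphi)^+$
now show that $h_*$ is superharmonic and $h_0$ is subharmonic in $U$.
The nonnegative function $h_0$ vanishes in $U\setminus\Ob$, a set
which is not thin at any point of the arc. So $h_0$ tends to zero at
$\partial\Omega$.

Since $h_*\geq0$, there are two cases. If $h_*>0$, then $h_*-h_0$ has
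a positive lower bound near $z_0$. There only $\psi_0$ is positive,
and $h=h_*$ can be varied freely, so it is harmonic. Thus (G2) holds
with the pair $(0,\infty)$, and $z_0\notin\Lambda$.

If $h_*\equiv0$, then $g=\psi_0=0$ in $U$, and $h=h_0=k$ is harmonic
in $U\cap\Omega$. Either $h\equiv0$ in $U$, or $h=\psi_j>0$ in
$U\cap\Omega$ for one index $j\neq0$, and then $h_j\equiv0$ in $U$.
Accordingly (G2) holds with the pair $(0,\infty)$ or $(0,j)$, and
$\Lambda\cap U$ is empty or equals $\partial\Omega\cap U$.

The set $X'$, consisting of $X$ and the points where (G2) fails, is
therefore closed and countable. Outside it $h=\max(h_i,h_j)$ is
subharmonic. As $h\in H^1_{\rm loc}$ and $X'$ has capacity zero, $h$
is subharmonic in $\C$.
\end{proof}

\section{Statement of the main result}\label{sec:main}

Given a Green system, we set $\Psi=h-g$ and
$$
D=\{z\in\C\setminus X:\Psi(z)>0\}.
$$
We call the system \emph{nondegenerate} if $h>0$ in all of
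$\C\setminus\Ob$. In that case the harmonic member $h_j$ of a pair at
a boundary point is positive. It follows that $D$ contains
$\partial\Omega\setminus X'$, and that $h\geq(h+g)/2>0$ in $\Omega$.
By (\ref{null}), $D$ then has full measure in $\C$.

Nondegeneracy is automatic when $\C\setminus\Ob$ is connected. It also
holds when $\Omega$ is connected and the Schwarz function of its outer
boundary has no single-valued continuation to $\Omega\setminus X$, for
example for a polygon with holes. Indeed, if $g\equiv0$ then $h$ is
positive and harmonic in $\Omega$, and the active branch is such a
continuation. So $g>0$ in $\Omega$, and the functions $h_j\geq g$ at
the boundary cannot vanish. In this situation $M$ has the counting
function $\rho=1+\chi_\Omega$, as for the ellipse.

\begin{theorem}\label{thm:main}
Let $\Omega$ be a bounded semi-algebraic open set, equal to the
interior of its closure, which is not a quadrature domain. For any
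Green system of $\Omega$ the following statements hold.
\begin{itemize}
\item[(a)] As $n\to\infty$,
$$
\|P_n\|^{1/n}\to e^{-\gamma},\qquad
\frac1n\log^+|p_n|\to h\quad\text{in }L^1_{\rm loc}(\C).
$$
In particular $h$, $\lambda$ and $g$ are uniquely determined by
$\Omega$.
\item[(b)] In the nondegenerate case, the normalized zero counting
measures of $P_n$ converge weakly to $\lambda$.
\item[(c)] The function $E(z,w)$, for $z,w\in D\setminus\Ob$,
continues to $D\times D$, analytically in $z$ and $\bar w$. For
compact $K\subset D$ and $\varepsilon>0$, the continuation satisfies
$$
|E(z,w)-E_n(z,w)|\leq
e^{-n(\Psi(z)-\varepsilon)}+e^{-n(\Psi(w)-\varepsilon)}
\qquad(z,w\in K\setminus B_n)
$$
for large $n$. Here $B_n$ is a finite union of disks, the sum of whose
radii tends to zero.
\item[(d)] For every $\varepsilon>0$, and all $z\in\partial\Omega\cap
D$ outside a set of length $o(1)$, the curve
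$Q_n(\zeta,\bar\zeta)=0$ passes within distance
$e^{-n(h(z)-\varepsilon)}$ of $z$.
\end{itemize}
\end{theorem}

The hypothesis in (b) cannot be dropped. For an annulus centered at
the origin $P_n=z^n$, while $\lambda$ lies on the inner circle. In the
degenerate case we do not determine the distribution of the zeros in
the region where $h$ vanishes.

\section{Proof of the main result}\label{sec:proof}

We use the following standard facts \cite[Theorem~4.1.9]{Hormander},
\cite{Ransford}, counting the constant $-\infty$ as subharmonic. A
sequence of subharmonic functions which is locally bounded above has a
subsequence which, on each component, converges in $L^1_{\rm loc}$ or
tends locally uniformly to $-\infty$. A continuous upper bound for the
limit on a compact set holds there, up to $o(1)$, for the sequence
(Hartogs' lemma). An inequality between subharmonic functions which
holds almost everywhere holds everywhere. An upper bound for a
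subharmonic function on one side of an analytic arc holds also on the
arc.

\subsection{A subharmonic function}

Call a sequence of polynomials $f_n$ \emph{moderate} if $\deg f_n$ and
$|\log\max_{\Ob}|f_n||$ are $O(n)$. Let $R_{n,i}$ be the remainders of
$f_n$. After passing to a subsequence we have subharmonic limits
$$
u_i=\lim\frac1n\log|R_{n,i}|,\qquad v=u_\infty\not\equiv-\infty .
$$
The functions $C_f$ and $A$ are bounded by a constant times
$\max_{\Ob}|f|$. So the $u_i$ have a common upper bound on each
bounded set, also near $X$. By (\ref{two}),
\begin{equation}\label{ultra}
u_l\leq\max(u_i,u_j)\qquad\text{for all $l$, whenever }i\neq j .
\end{equation}
For $t\geq1$ we define, in $\C\setminus X$,
$$
W_t=\max_l\,(u_l-th_l).
$$
This does not depend on the numbering of the branches. In a disk with
a pair $(i,j)$, all other indices have $h_l=h\geq h_i,h_j$. Therefore
(\ref{ultra}) gives
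\begin{equation}\label{W}
W_t=\max(u_i-th_i,\,u_j-th_j).
\end{equation}
Thus \emph{$W_t$ is subharmonic outside $\partial\Omega\cup X'$, in
particular across the cuts}. On $\partial\Omega\setminus X'$ only the
term $u_0-th_0$ can fail to be subharmonic. The next two lemmas deal
with this term in two different ways.

\begin{lemma}\label{lem:upper}
The sequence $p_n$ is moderate, and its limit functions satisfy
$u_i\leq h_i$.
\end{lemma}

\begin{proof}
Let $f_n$ be moderate, with $\deg f_n\leq n$ and
$\|f_n\|\leq e^{n\tau}$ for large $n$. By (\ref{lower}),
$u_0\leq\tau$ outside $\Ob$, and hence on $\partial\Omega\setminus X$.
Near a point of $\partial\Omega\setminus X'$, the function
$\max(u_0-th_0,\tau)$ is upper semicontinuous, is subharmonic in
$\Omega$, and takes its minimum value $\tau$ outside $\Omega$. So it
is subharmonic. By (\ref{W}), $\max(W_t,\tau)$ is subharmonic in
$\C\setminus X'$, and it extends across $X'$. For $t>1$ it equals
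$\tau$ near infinity, because $v\leq\log|z|+O(1)$. The maximum
principle gives $W_t\leq\tau$. Letting $t\to1$ we obtain
\begin{equation}\label{upper}
u_i\leq h_i+\tau .
\end{equation}

Put $m_n=\max_{\Ob}|p_n|$. If $\frac1n\log m_n\to\infty$ along a
subsequence, then (\ref{upper}) applies to $p_n/m_n$ with every
$\tau$. This gives $v\equiv-\infty$, which is impossible. In the other
direction, the Cauchy integral for $p_n(Z)\xi$ over a large circle and
Bernstein's inequality give $1\leq e^{O(n)}m_n$. So $p_n$ is moderate,
and (\ref{upper}) applies to it with $\tau=0$.
\end{proof}

\begin{lemma}\label{lem:small}
$\limsup\|P_n\|^{1/n}\leq e^{-\gamma}$.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$, and choose $L$ with
$\Ob\cup X\subset\{|z|<L/2\}$. For each $n$ choose $n$ distinct points
on $\partial\Omega\setminus X$ so that their normalized counting
measures tend to the measure $\sigma$ in (\ref{measures}). Take a
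polynomial $f_n$, with $\max_{\Ob}|f_n|=1$, such that
\begin{itemize}
\item $C_{f_n}$ vanishes at these $n$ points,
\item $C_{f_n}$ vanishes to order $\lfloor\varepsilon n\rfloor$ at
infinity,
\item $f_n$ vanishes to order $\lfloor\varepsilon n\rfloor$ at each
point of $X\cap\partial\Omega$.
\end{itemize}
These are linear conditions, and they can be met with
$\deg f_n\leq(1+c\varepsilon)n$, where $c=1+\operatorname{card}X$.
Consider any subsequence along which the limit functions exist.

By the first condition, near $\partial\Omega\setminus X'$ we have
$\Delta u_0\geq2\pi\sigma=\Delta h_0$, unless $u_0\equiv-\infty$.
Hence $u_0-h_0$ is subharmonic there, and by (\ref{W}) the function
$W_1$ extends to a subharmonic function in $\C$. Let $\tau$ be its
maximum on $|z|\leq L$, which is attained on $|z|=L$. We have
$u_0\leq\tau$ on $|z|=L/2$. The second condition then gives
$u_0\leq\tau-\varepsilon\log2$ on $|z|=L$. Consequently
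\begin{equation}\label{tau}
\max_{|z|=L}(v-h)=\tau,\qquad u_i\leq h_i+\tau\quad\text{for }
|z|\leq L .
\end{equation}

We now estimate $\|f_n\|$ by Lemma~\ref{lem:norm}. Let $\eta>0$. By
the third condition $v=-\infty$ on $X\cap\partial\Omega$, so $v<\tau$
on $B$ if the disks are small. The function $g$ has finite Dirichlet
integral and vanishes somewhere on every small circle around a
boundary point. By the length--area argument we may therefore choose
the radii so that $g<\eta$ on $\partial B$. Then we choose $\delta$ so
small that $h_0<\eta$ on $\Gamma_1$. On $\Gamma_2$ we have
$|A|\leq\min_{i<d}|R_i|+O(|f|)$, and $\min_{i<d}h_i=g$. Thus, by
(\ref{tau}) and Hartogs' lemma, each of the three terms in
Lemma~\ref{lem:norm} is at most $e^{n(\tau+2\eta)}$ for large $n$.

Since $\eta$ was arbitrary, $\|f_n\|\leq e^{n\tau+o(n)}$. Put
$\mu_L=\min_{|z|=L}h$. By (\ref{tau}) and Hartogs' lemma,
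$$
\max_{|z|=L}|f_n|\geq e^{n\mu_L-o(n)}\,\|f_n\| .
$$
The number $\tau$ has disappeared from this inequality, which
therefore holds along the full sequence.

Let $N\geq\deg f_n$. By (\ref{zeros}), on $|z|=L$ and for $k\leq N$,
$$
|p_k|\leq\frac{(L+\kappa)^k}{\|P_k\|}\leq\frac{(L+\kappa)^N}{\|P_N\|}.
$$
Expanding $f_n$ in the $p_k$ we obtain
$\|P_N\|\leq\sqrt{N+1}\,(L+\kappa)^Ne^{-n\mu_L+o(n)}$. With
$n=\lfloor N/(1+c\varepsilon)\rfloor$ this gives
$$
\limsup_{N\to\infty}\frac1N\log\|P_N\|\leq
\log(L+\kappa)-\frac{\mu_L}{1+c\varepsilon}.
$$
Let first $\varepsilon\to0$ and then $L\to\infty$.
\end{proof}

\subsection{Proof of (a) and (b)}

From now on $u_i$ and $v$ are limit functions of $p_n$. The zeros of
$p_n$ stay in a fixed disk. So $v$ is harmonic near infinity, and
along the subsequence
$$
v(z)=\log|z|-\lim\frac1n\log\|P_n\|+o(1)\qquad(z\to\infty).
$$
By Lemma~\ref{lem:upper} we have $v-h\leq0$, and by
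Lemma~\ref{lem:small} the value of $v-h$ at infinity is nonnegative.
Hence $\|P_n\|^{1/n}\to e^{-\gamma}$, and $v=h$ near infinity.

It remains to spread this equality over $M$. In a disk with a pair
$(i,j)$, each of the functions $u_i-h_i$ and $u_j-h_j$ is subharmonic
and nonpositive. So it is either identically zero or everywhere
negative. (For the index $0$ at a boundary point this refers to the
side of $\Omega$.) Let $H$ be the sum of those of $h_i$, $h_j$ for
which the second alternative holds.

The function $H$ does not depend on the disk or the pair. To see this,
consider a point of $D\setminus\partial\Omega$ with active index $i$.
This index belongs to every pair, and $u_i\leq g<h$. If $j$ is the
other index, (\ref{ultra}) shows that $u_j=h$ if and only if $v=h$.
Hence
\begin{equation}\label{H}
H=h\,\chi_{\{v<h\}}+g\,\chi_{\{u_i<g\}}
\end{equation}
at such a point. Where $h=0$ we have $H=0$. By (\ref{null}) the local
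definitions thus agree almost everywhere, and by continuity
everywhere.

Now $H$ is nonnegative and subharmonic in $\C\setminus X'$, is bounded
on bounded sets, and vanishes near infinity. Therefore $H\equiv0$. By
(\ref{H}), $v=h$ almost everywhere in $D$. Where $h=0$ we have
$v\leq0$. Hence $v^+=h$ for every limit function $v$, which proves
(a). In the nondegenerate case $D$ has full measure, so
$\frac1n\log|p_n|\to h$ in $L^1_{\rm loc}$. Taking Laplacians gives
(b).

\subsection{Proof of (c) and (d)}

Define $\tilde r_z=r_z$ in $D\setminus\Omega$, and
$\tilde r_z=S_i\va+\vb$ in $D\cap\Omega$, where $i$ is the active
index. At points of $D\cap\partial\Omega$ the active index is $0$. So
$\tilde r_z$ is holomorphic in $D$ by Section~\ref{sec:schwarz}, and
$1-\langle\tilde r_z,\tilde r_w\rangle$ is the required continuation
of $E$.

The polynomial part of $p_n(z)r_z$ at infinity is
$T_n(z)=(p_n(z)-p_n(Z))(z-Z)^{-1}\xi$. Hence
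\begin{equation}\label{Envector}
E_n(z,w)=1-\Big\langle\frac{T_n(z)}{p_n(z)},
\frac{T_n(w)}{p_n(w)}\Big\rangle .
\end{equation}
We claim that $x_n(z)=p_n(z)\tilde r_z-T_n(z)$ satisfies
\begin{equation}\label{xn}
\|x_n(z)\|\leq e^{n(g(z)+o(1))}\qquad\text{locally uniformly in }D.
\end{equation}

Outside $\Ob$ we have $p_nr_z-T_n=(z-Z)^{-1}p_n(Z)\xi$, which is
locally bounded, uniformly in $n$. In $\Omega$, for any branch,
\begin{equation}\label{yn}
p_n(S_i\va+\vb)-T_n=R_{n,i}\,\va+y_n,\qquad
y_n=A_n\va+p_n\vb-T_n ,
\end{equation}
where $A_n=\bar zp_n-C_{p_n}$. The function $y_n$ is holomorphic in
$\Omega$. Since $p_n$ is moderate, any limit $y$ of
$\frac1n\log\|y_n\|$ is bounded above in $\Omega$.

For $i=0$ the left member of (\ref{yn}) continues across
$\partial\Omega\setminus X$ as $p_nr_z-T_n$. The corresponding
subharmonic limit function is nonpositive outside $\Ob$, and hence on
the arc. The same is true of $u_0$. By upper semicontinuity,
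$\limsup y\leq0$ at $\partial\Omega\setminus X$, and so $y\leq0$ in
$\Omega$. Together with $u_i\leq h_i$, this shows that every limit of
$\frac1n\log\|x_n\|$ is at most $g$. Hartogs' lemma gives (\ref{xn}).

In $D$ we have $\frac1n\log|p_n|\to h$, and $h$ is harmonic there. So
$p_n$ has $o(n)$ zeros in a neighborhood of $K$. After these zeros are
divided out, the convergence is uniform on $K$. Cartan's lemma,
applied to the removed factor, gives $|p_n|\geq e^{n(h-o(1))}$ on
$K\setminus B_n$, with $B_n$ as in the theorem. Thus
$$
\|\tilde r_z-T_n(z)/p_n(z)\|\leq e^{-n(\Psi(z)-o(1))}
\qquad(z\in K\setminus B_n),
$$
and (c) follows from (\ref{Envector}).

For (d) it suffices to treat a compact arc of $\partial\Omega\cap D$
and small $\varepsilon$. Outside $\Ob$,
$$
E(z,z)=\exp\Big[-\frac1\pi\int_\Omega
\frac{dA(\zeta)}{|\zeta-z|^2}\Big].
$$
Comparison with interior and exterior tangent disks shows that this is
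comparable to $\dist(z,\partial\Omega)$ near the arc. So the
continuation of $E(z,z)$ has a simple zero along the arc. At the two
points on the normal through $z$ at distance
$e^{-n(h(z)-\varepsilon)}$, it has opposite signs and a size
comparable to that distance. Since $\Psi=h$ on the arc, part (c) with
$\varepsilon/2$ shows that $E_n$ has the same signs at these points,
unless one of them lies in $B_n$. That happens only for a set of $z$
of length $o(1)$. Hence $Q_n(\zeta,\bar\zeta)$ vanishes between the
two points. The theorem is proved. \qed

\section{Examples}\label{sec:examples}

Theorem~\ref{thm:main} applies to any Green system, so it is enough to
exhibit one. This is easy if $d=2$ and $\partial\Omega$ is a
nonsingular curve. Take the part of the curve $Q=0$ which lies over
$\Omega$, and attach $\P\setminus\Omega$ to it along the sheet $1$,
leaving the sheet $0$ as boundary. Let $h_0$, $h_1$ be the values of
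the Green function of this surface with pole at infinity, taken as
zero on components which do not contain the pole. With
$h=\max(h_0,h_1)$ this is a Green system.

\subsection{The ellipse}

Here $M$ is the image of $|\zeta|>1$ under
$$
z=\frac{a-b}{2}\,\zeta+\frac{a+b}{2\zeta},
$$
which is the multi-sheeted algebraic domain of \cite[Section~7.1]{GT}.
Its Green function is $\log|\zeta|$, so $e^{-\gamma}=(a-b)/2$. The two
preimages of $z$ have equal moduli precisely on the focal segment, and
$\lambda$ is the arcsine measure there. This agrees with the formulas
quoted in the introduction.

\subsection{Level curves of Neumann's oval}

Following \cite[Section~7.2]{GT}, let $r>1$ and
$$
Q(z,w)=z^2w^2-z^2-w^2-2r^2zw-\alpha,\qquad
\Omega=\{z:Q(z,\bar z)<0\}.
$$
The branch points are the zeros of
$\Theta(z)=z^4+(r^4-1+\alpha)z^2-\alpha$. At an imaginary branch point
one finds $Q(z,\bar z)=((r^2-1)^2+\alpha)|z|^2$. So for
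$\alpha>-(r^2-1)^2$, $\alpha\neq0$, the imaginary branch points lie
outside $\Ob$.

For $\alpha>0$ the set $\Omega$ is simply connected, and by \cite{GT}
the curve generates no algebraic domain, even a multi-sheeted one. The
branch points in $\Omega$ are two real points $\pm x_\alpha$, with
$0<x_\alpha<1$. The surface $M$ consists of $\P$ and $\Omega$, joined
crosswise along $[-x_\alpha,x_\alpha]$. By symmetry and the maximum
principle this segment is $\Lambda$. All but $o(n)$ zeros of $P_n$
approach it, and the approximants converge across the whole boundary,
in the sense of (c) and (d).

For $-(r^2-1)^2<\alpha<0$ the set $\Omega$ is doubly connected. All
four branch points are imaginary, and both branches
$(r^2z\pm\sqrt\Theta)/(z^2-1)$ are single-valued in $\Omega$. At a
real boundary point $x>0$ the Schwarz function takes the sign of
$x^2-1-r^2$ in front of the root, so the two boundary curves belong to
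different branches. This is a degenerate case. The function $h$ is the
Green function of the complement of the hole, and $\|P_n\|^{1/n}$
tends to the logarithmic capacity of the hole.

\subsection{Regular polygons}

Let $\Omega$ be the polygon with vertices at the $m$-th roots of
unity, $m\geq3$. There is one branch $S_i$ for each side. Let $V$ be
the sector $0<\arg z<\pi/m$, and let $T$ be the open triangle with
vertices $0$, $1$ and the midpoint $\beta=\cos(\pi/m)e^{-\I\pi/m}$ of
a side. In the polygonal region $V\cup(0,1)\cup T$ let $U$ be the
harmonic function which is bounded near the corners, vanishes on
$[\beta,1]$, has zero normal derivative on the rest of the boundary,
and grows like $\log|z|$. It can be written down by a
Schwarz--Christoffel map.

Put $h=U$ in $V$ and $g=U$ in $T$, and extend both by the symmetries
of $\Omega$. The radii to the vertices divide $\Omega$ into $m$
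triangles. In each of them $h-g$ is harmonic, zero on the two radii
and positive on the side, hence positive. Let $h_i=g$ in the triangle
adjacent to the $i$-th side, and $h_i=h$ in the others. Across a
radius, $h$ and $g$ continue each other. So we have a Green system,
and the zeros of $P_n$ distribute along the $m$ radii.

At the vertex $1$ the mixed boundary problem has the angle
$\frac{3\pi}2-\frac\pi m$. The $\lambda$-mass within distance $s$ of a
vertex is therefore comparable to
$$
s^{m/(3m-2)} .
$$
The mother body of the polygon \cite{Gustafsson98} lies on the same
radii, but its corresponding mass is comparable to $s^2$. In fact
$\lambda$ does not have the exterior potential of $\Omega$, since
$\nabla h$ is unbounded outside $\Omega$ near a vertex. Nor does it
have the exterior potential of the equilibrium measure, since $h$
vanishes at the vertices and is positive on the sides.

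\end{document}
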